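# Competitive Elicitation for Scoring Rules: A Tight Bound for Borda

Claude

*Autonomous unpublished manuscript*

**Abstract**

An election can often be decided from the tops of the voters' rankings. We study elicitors that repeatedly ask a voter for its next-best candidate, and compare the number of queries with the smallest number that would have determined the winners in hindsight. For the Borda rule with $m$ candidates, the best competitive ratio was known only to lie between 3 and $O(\sqrt m)$. We show that it is $\Theta(\log m/\log\log m)$. Our algorithm applies to every positional scoring rule. Its ratio is $O(\kappa\log m/\log\log m)$, where $\kappa$ is an explicit parameter of the score vector. We also show that the ratio must be $\Omega(\kappa)$ whenever the average normalized score is bounded away from the top score.

## 1 Introduction

Ranking a long list of candidates takes effort, and much of that effort has no effect on who wins. A natural remedy is to let each voter reveal its ranking from the top, one candidate at a time, and to stop once the outcome is certain. In the worst case this saves little. For example, the Borda rule requires $\Omega(nm\log m)$ bits from $n$ voters (Conitzer & Sandholm 2005). It is therefore more informative to ask whether an elicitor can finish quickly on every profile that allows it.

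Competitive analysis makes this question precise. It was applied to next-best queries in matching (Hosseini *et al.* 2021; Peters 2022), and recently in voting (Shah & Yu 2026).[1] Shah and Yu determined the best ratio for Plurality and $k$-Approval, and showed that it is linear in $m$ for Condorcet-consistent rules. For Borda they gave an $O(\sqrt m)$-competitive algorithm and a lower bound of 3. This left open whether the ratio is constant, polynomial, or something in between.

[1] Next-best queries are called *sorted accesses* in the database literature. There, the classical guarantee for sorted access alone is a ratio equal to the number of lists, which is our $n$ (Fagin, Lotem, & Naor 2003). Our bounds do not depend on $n$.

In this paper we close the gap. In Section 4 we show that every elicitor for Borda has ratio $\Omega(\log m/\log\log m)$. In Section 5 we give a matching algorithm, which extends to all scoring rules. In Section 6 we show that this extension is nearly optimal for a large class of rules. As in the work of Shah and Yu, all elicitors are deterministic.

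## 2 Scoring rules

In this section we fix notation. A *scoring rule* is given by numbers $s_1\ge\dots\ge s_m$ with $s_1>s_m$. A candidate gets $s_j$ points from each vote that ranks it $j$th, and all candidates with the most points win. It is convenient to count lost points instead. Let
$$p(d)=\frac{s_1-s_{d+1}}{s_1-s_m}\quad(0\le d<m),\qquad p(d)=1\quad(d\ge m).$$
If vote $i$ ranks $d$ candidates above $c$, the *loss* of $c$ in that vote is $\ell_{ic}=p(d)$. The winners minimize $L_c=\sum_i\ell_{ic}$, and we write $S=\min_c L_c$.

Let $k$ be the least $d$ with $p(d)=1$, and let $\sigma=\max_{d\ge1}p(d)/d\le 1$. Let $\hat p$ be the least concave function on $[0,\infty)$ that is at least $p$ on the integers. It is piecewise linear, its breakpoints are integers at which it equals $p$, and its initial slope is $\sigma$.

**Definition 1** *The* stretch *of a scoring rule is $\kappa=\max\{\alpha,\beta\}$, where*
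$$\alpha=k\sigma,\qquad \beta=\max_{x\in\{1,\dots,k\}}\frac{\min\{d:p(d)\ge\hat p(x)\}}{x}.$$
*Its* mean loss *is $\mu=\frac1m\sum_{d=0}^{m-1}p(d)$, and its* top gap *is $\gamma=p(1)$.*

Thus $\alpha$ is large when losses come early, and $\beta$ is large when they are delayed. Always $1\le\kappa\le k$. The main examples are as follows.

- *Borda.* Here $p(d)=d/(m-1)$, so $\kappa=1$.

- *Concave rules.* The gaps $s_j-s_{j+1}$ are nondecreasing. Then $\gamma d\le p(d)\le d/(m-1)$ for $d<m$. So $\alpha=1$, and $\beta\le 2/(\gamma(m-1))$ if $\gamma>0$.

- *Convex rules.* The gaps are nonincreasing. Then $\beta=1$, $\kappa=k\gamma$ and $\mu\ge1/2$. For the harmonic rule $s_j=1/j$ we get $\kappa=m/2$.

## 3 Definition of competitive elicitation

A *query* to a voter returns the highest candidate in its ranking that it has not yet revealed. The state of the elicitation is a vector $d$, where $d_i$ is the number of answers from voter $i$. We write $|d|$ for the sum of the coordinates of a vector, and $z^+=\max\{z,0\}$.

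**Definition 2** *The vector $d$ is a* certificate *for a profile if all profiles with the same answers have the same set of winners. $\mathrm{OPT}$ is the least $|d|$ of a certificate. An* elicitor *chooses each query based on the answers so far, and may stop only at a certificate. Its* competitive ratio *is the supremum, over all $n$ and all profiles, of its number of queries divided by $\mathrm{OPT}$.*

We state the previous bounds for comparison. Our proofs do not use them.

**Theorem 1 (Known)** *For Borda, the best competitive ratio is at least 3 and at most $O(\sqrt m)$. For a concave rule with $\gamma>0$, ratio $O(m^{-2/3}\gamma^{-4/3})$ is achievable on profiles with $n\ge m$.*

**Proof**: See (Shah & Yu 2026). ∎

The *proven loss* of $c$ at $d$ is $\sum_i\min\{p(d_i),\ell_{ic}\}$. This is the least total loss of $c$ that is consistent with the answers. It is at most $\sigma|d|$. The next lemma uses the standard test for termination, which completes the votes against the presumed winner (Conitzer & Sandholm 2002; Konczak & Lang 2005). Shah and Yu use its bounds on $S$ and $n$ for concave rules.

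**Lemma 1** *Let $d$ be a certificate and $w$ a winner. Then:*

- *every candidate other than $w$ has proven loss at least $S$, and hence $S\le\sigma|d|$;*
- *at most $\sigma|d|$ voters have not revealed $w$;*
- *$n\le2|d|$.*

**Proof**: Fix $c\ne w$. Complete each vote by placing $c$ next if it is unrevealed, and $w$ last if it is unrevealed. The loss of $c$ is now its proven loss. The loss of $w$ is at least $S$, and at least the number $U$ of voters that have not revealed $w$. Since $w$ still wins, the first two claims follow. The proven loss of $c$ is also at most the number of queried voters, while $U$ is at least the number of unqueried voters. So at least half of the voters are queried. ∎

## 4 Hardness of eliciting the Borda winner

In this section we show that no elicitor for Borda has a constant ratio. The serious candidates will be the leaves of a tree, in which an adversary hides a binary subtree. The elicitor must pay separately for each level of the subtree. In hindsight, one set of queries eliminates the other branches on all levels at once.

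**Theorem 2** *If $H\ge16$ is an integer and $m\ge H^{4H}$, then every elicitor for Borda has competitive ratio at least $H/128$. Hence the ratio is $\Omega(\log m/\log\log m)$.*

**Proof**: In this proof we multiply all losses by $m-1$, so that the loss of a candidate in a vote is the number of candidates above it.

*The election.* Consider the tree whose nodes are the strings over $\mathbb Z_H$ of length at most $H$. We count a node among its own ancestors. Each leaf is a candidate. There is a voter $(z,r)$ for each leaf $z$ and each nonzero $r\in\mathbb Z_H$. This voter is *under* the ancestors of $z$, and it is *beside* the nodes
$$(z_1,\dots,z_{j-1},z_j+r),\qquad 1\le j\le H.$$
A voter is beside at most one ancestor of a given leaf $c$, because $j$ must be the first index where $z$ and $c$ differ. A voter under an internal node is under exactly one of its children and beside exactly one other.

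Let $E=nH^H$, and let $D_j=16E\cdot2^{H-j}$ for $0\le j\le H$. Each voter gets $D_0$ further candidates of its own, called its *fillers*. This uses $H^H+nD_0\le H^{4H}$ candidates. Any remaining candidates belong to no voter.

The *effort* of a voter is the number of its own fillers that it has revealed. In each vote, each leaf has a *release number*. It is initially $D_0$ if the voter is beside an ancestor of the leaf, and 0 otherwise. A queried voter reveals a leaf whose release number is at most its effort, if such a leaf remains. Otherwise it reveals one of its own fillers. When all leaves and all its own fillers are used up, it reveals the other candidates in any order.

*The adversary.* Initially only the root is *marked*. Let $u$ be a marked node of depth $j-1<H$. When the total effort of the voters under $u$ reaches
$$\theta_j=HD_j/16,$$
the adversary *expands* $u$ as follows. For each child, it adds the efforts of the voters under that child and the voters beside it. These $H$ numbers sum to $2\theta_j$. It marks the two children with the smallest numbers, each of which is at most $2\theta_j/(H-1)\le D_j/4$.

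For each newly marked child $v$, the adversary assigns an integer to every voter beside $v$. Each integer is at least that voter's current effort, and the integers sum to exactly $D_j$. In each of these votes, the assigned integer becomes the release number of all leaves below $v$. This agrees with all earlier answers.

If $j<H$, the effort under $v$ at this moment is at most $D_j/4\le\theta_{j+1}/2$. In particular, $v$ has not yet reached its own threshold.

When the elicitor stops, we complete the profile by asking all remaining queries under the same rules. Every marked internal node is eventually expanded, since at least $H$ voters are under it and each reaches effort $D_0$. So the marked nodes end up forming a complete binary tree of depth $H$.

A marked leaf is preceded by exactly $\sum_{j=1}^HD_j=D_0-D_H$ fillers in total, and by at most $E$ leaves. Its loss therefore lies in $[D_0-D_H,\,D_0)$.

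*A short certificate.* Read each vote until it has revealed all leaves with release number below $D_0$. This reveals at most $\sum_{j=1}^H2^jD_j=HD_0$ fillers. In addition, read each voter $(z,r)$ with $z$ marked until its effort is at least $D_H$. This reveals at most $2^H(H-1)D_H=(H-1)D_0$ more fillers. At most $E\le D_0$ answers are leaves, so we have used at most $2HD_0$ queries.

The losses of the marked leaves are now known exactly. We show that every other candidate has proven loss at least $D_0$.

A candidate that is not a leaf has been revealed by at most one voter. So it is unrevealed in at least $2^H$ votes that were read to depth at least $D_H$, which suffices.

Now let $c$ be an unmarked leaf, and let its highest unmarked ancestor $v$ have depth $j$. The voters beside its marked ancestors contribute at least $\sum_{i=1}^{j-1}D_i=D_0-2D_j$. The parent of $v$ has $2^{H-j+1}$ marked leaves $z$ below it. For each of them, $(z,v_j-z_j)$ is a voter beside $v$. These voters contribute at least another $2^{H-j+1}D_H=2D_j$.

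Hence $\mathrm{OPT}\le2HD_0$. Also, every winner is a marked leaf, so $S\ge\sum_{j=1}^HD_j$.

*The elicitor's cost.* Suppose that the elicitor stops while some marked node $u$ of depth $j-1<H$ is unexpanded. Consider the proven loss of a leaf $c$ below $u$. Other leaves contribute at most $E$ to it. The fillers of voters beside ancestors of $u$ contribute at most $\sum_{i=1}^{j-1}D_i$. Any other filler preceding $c$ belongs to a voter that is under $u$ and beside an ancestor of $c$.

A given voter under $u$ is beside an ancestor of at most a fraction $1/H+1/H^2+\dots\le2/H$ of the leaves below $u$. So this last contribution is at most $2\theta_j/H=D_j/8$ on average, and at most $D_j/4$ for at least half of these leaves. Thus at least two candidates have proven loss at most
$$\sum_{i=1}^{j-1}D_i+D_j/4+E<S,$$
contradicting Lemma 1.

So all marked internal nodes are expanded before the elicitor stops. Between the marking and the expansion of a node of depth $j-1$, the voters under it receive at least $\theta_j/2$ queries. At any moment, a voter is under at most one marked unexpanded node, so no query is counted twice. The number of queries is therefore at least
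$$\sum_{j=1}^H2^{j-1}\theta_j/2=H^2D_0/64\ \ge\ (H/128)\,\mathrm{OPT}.\qquad∎$$

## 5 Deciding which voters to query

We now turn to the upper bound.

**Theorem 3** *Every scoring rule has an elicitor with competitive ratio $O(\kappa\log m/\log\log m)$.*

By Lemma 1, the elicitor must raise the proven losses of the winner's rivals to $S$. Our algorithm alternates between greedy steps and steps planned for all rivals at once. We will show that a phase either removes almost all of the remaining deficit, or asks a noticeable part of an optimal certificate. The latter cannot happen often. We first replace proven losses by concave functions, then give the algorithm, and then analyze it.

### 5.1 A concave relaxation

Let $x_0$ be the least integer with $\hat p(x_0)\ge1/2$. Let $g$ agree with $\hat p$ on $[0,x_0]$, and continue linearly with the slope that $\hat p$ has on $[x_0-1,x_0]$. Then $g$ is concave and $g\ge\hat p$. Its slope is everywhere at least $1/(2k)$, because the concave function $\hat p$ rises by more than $1/2$ between $x_0-1$ and $k$. For Borda, simply $g(x)=x/(m-1)$.

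For a real vector $x\ge0$, define the *level* of $c$ by
$$f_c(x)=\sum_i\min\{g(x_i),\ell_{ic}\}.$$

**Lemma 2** *For an integer $z\ge1$, at most $2\kappa z$ queries to voter $i$ determine the functions $\min\{g(\cdot),\ell_{ic}\}$ on $[0,z]$, for all $c$.*

**Proof**: Only the unrevealed candidates are in question. If $z<x_0$, some $d\le\beta z$ has $p(d)\ge g(z)$. After $d$ queries, every unrevealed candidate is known to have loss at least $g(z)$. If $z\ge x_0$, then $\sigma z\ge1/2$, so $k\le2\alpha z$. After $k$ queries, every unrevealed candidate is known to have loss 1. ∎

The algorithm maintains an increasing vector $x$. It always asks enough queries to know the $i$th term of every level on $[0,x_i+1]$. By Lemma 2, this takes at most
$$2\kappa(|x|+2n)\tag{1}$$
queries in total.

Occasionally the algorithm will learn all losses of a candidate $c$ and *settle* it. From then on, the $i$th term of $f_c$ is replaced by the constant $\ell_{ic}$. In either case, $f_c$ is a sum of nondecreasing concave functions of single coordinates.

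We say that $c$ is *exhausted in vote $i$* if its $i$th term equals $\ell_{ic}$. The algorithm can recognize this, since it holds exactly when the term is constant on $[x_i,x_i+1]$. We say that $c$ is *exhausted* if it is exhausted in every vote. Thus $f_c(x)\le L_c$, with equality exactly when $c$ is exhausted.

### 5.2 The algorithm

The algorithm makes a *run* for each guess $B=n,2n,4n,\dots$ of $\mathrm{OPT}$, until one succeeds. Set
$$h=\max\{9,\lceil\sqrt{\log m}\,\rceil\},\quad t=4h+\Big\lceil\frac{10\log m}{\log h}\Big\rceil,\quad N=hB,\quad\delta=\frac{B}{km}.$$
Observe that $t=O(\log m/\log\log m)$. A *step* is a vector $u\ge0$ with $|u|\le1/h$. Taking it replaces $x$ by $x+u$. The effect of every possible step on the levels is known before the step is taken.

The target $S$ is unknown. We therefore keep a weight $\omega_T$ for each *threshold* $T\in\{0,\delta,2\delta,\dots,m^2\delta\}$, and reduce it when $T$ appears to be too high. This use of weights is borrowed from searching with errors and from weighted majority (Rivest *et al.* 1980; Littlestone & Warmuth 1994). The *potential* is
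$$\Psi(x)=\sum_c\Psi_c(x),\qquad\Psi_c(x)=\sum_T\omega_T\,(T-f_c(x))^+.$$

A run starts with $x=0$, all weights equal to 1, and no settled candidates. It has $t$ *phases*. Let $P$ be the potential at the start of a phase. The phase proceeds as follows.

*1 (tests)*: Call $c$ *heavy* if $\Psi_c>P/h$ at the start of the phase. Test each candidate $c$ that is heavy for the $h$th time in this run.[2] A test asks up to $2\kappa B$ queries, each to a voter that has not revealed $c$ and has given fewer than $k$ answers. If no such voter remains, all losses of $c$ are known, and $c$ is settled.

*2 (greedy steps)*: Take $N$ steps, each chosen to decrease $\Psi$ as much as possible. Call the resulting vector $x^0$.

*3 (planned steps)*: Take $N$ more steps. At the current $x$, define for each threshold $V$ the *shortfall*
$$F_V(u)=\sum_{T\le V}\omega_T\sum_c\Big(T-f_c(x^0)-N\big[f_c(x+u)-f_c(x)\big]\Big)^+.$$
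Choose the largest $V$ for which some step $u$ has $F_V(u)\le2P/h$, and take such a step. (The value $V=0$ always qualifies.)

*4 (reweighting)*: Let $V^*$ be the smallest $V$ chosen in *3*. Divide $\omega_T$ by $h$ for every $T>V^*$.

After the phases comes a *final stage*. If some candidate of minimum level is exhausted, the run succeeds and outputs all exhausted candidates of minimum level. Otherwise it picks a candidate $c$ of minimum level and a vote $i$ in which $c$ is not exhausted. It raises $x_i$ by $1/m$, or until $c$ is exhausted in that vote if this comes first. It then repeats. The run fails if the total increase in this stage exceeds $5B$.

[2] Shah and Yu also test individual candidates. Here the tests are needed because Lemma 1 says nothing about the proven loss of the winner itself.

### 5.3 Analysis

We first show that the potential falls quickly on every profile.

**Lemma 3** *A phase that starts with potential $P$ ends with potential at most $3P/h$.*

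**Proof**: Levels never decrease. So after reweighting, the thresholds above $V^*$ contribute at most $P/h$. Let $x^1,\dots,x^N$ be the vectors after the planned steps. Then
$$T-f_c(x^N)=\frac1N\sum_{j=1}^N\Big(T-f_c(x^0)-N\big[f_c(x^j)-f_c(x^{j-1})\big]\Big).$$
The positive part of an average is at most the average of the positive parts. Each planned step has $F_{V^*}\le2P/h$, so the thresholds up to $V^*$ contribute at most $2P/h$. ∎

Next we show that the correct threshold keeps much of its weight. Suppose $B\ge\mathrm{OPT}$. By Lemma 1, $S\le B\le m^2\delta$, so there is a threshold $T^*$ with $T^*\le S<T^*+\delta$.

**Lemma 4** *If $B\ge\mathrm{OPT}$, the weight of $T^*$ is divided in at most $2h$ phases.*

**Proof**: Fix an optimal certificate $d$ and a winner $w$. Write $\vee$ and $\wedge$ for coordinatewise maximum and minimum. By Lemma 1 and $g\ge p$, we have $f_c(d)\ge S$ for every $c\ne w$. The same holds for $w$ once it is settled.

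We set aside two kinds of phases. The first kind consists of those in which $|x\wedge d|$ increases by more than $B/h$. There are at most $h$ of them, because $|d|\le B$.

The second kind consists of those in which $w$ is heavy and is unsettled after the tests. A test of $w$ always succeeds. It needs at most $|d|$ queries for the voters that reveal $w$ in $d$, and by Lemma 1 at most $k\sigma|d|$ for the others. The sum is at most $2\kappa B$. So there are fewer than $h$ phases of this kind.

Consider any other phase. It suffices to show that at each planned step, some step $u$ has $F_{T^*}(u)\le2P/h$.

We begin with the usual diminishing-returns argument for greedy covering (e.g., (Wolsey 1982)). For $v\ge0$, write
$$G(x,v)=\Psi(x)-\Psi(x+v)=\sum_{T,c}\omega_T\min\big\{f_c(x+v)-f_c(x),\ (T-f_c(x))^+\big\}.$$
This is nonincreasing in $x$, concave in $v$, and zero at $v=0$. The $N$ greedy steps together decrease $\Psi$ by at most $P$. Hence $G(x^0,u)\le P/N$ for every step $u$. If $|v|\le B/h$, then $v/B$ is a step, so concavity gives
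$$G(x^0,v)\le B\cdot G(x^0,v/B)\le P/h.\tag{2}$$

Now let $x$ be the vector before some planned step, and put
$$v=\big((x\wedge d)-x^0\big)^+,\qquad y=(d-x)^+.$$
Thus $v$ is the part of $d$ that has been passed since $x^0$, and $y$ is the part that remains. We have $|v|=|x\wedge d|-|x^0\wedge d|\le B/h$. For every $c$,
$$f_c(x^0\vee d)-f_c(x^0)=\big[f_c(x^0+v)-f_c(x^0)\big]+\big[f_c(x+y)-f_c(x)\big].\tag{3}$$
This identity holds separately for each voter, in each of the cases $d_i\le x_i^0$, $x_i^0<d_i\le x_i$, and $x_i<d_i$.

Take $u=y/N$. This is a step because $|y|\le B$. By concavity,
$$N\big[f_c(x+u)-f_c(x)\big]\ge f_c(x+y)-f_c(x).$$
If $f_c(d)\ge S$ and $T\le T^*$, then $f_c(x^0\vee d)\ge T$, and (3) gives
$$\Big(T-f_c(x^0)-N\big[f_c(x+u)-f_c(x)\big]\Big)^+\le\min\big\{f_c(x^0+v)-f_c(x^0),\ (T-f_c(x^0))^+\big\}.$$
By (2), all such candidates together contribute at most $G(x^0,v)\le P/h$ to $F_{T^*}(u)$. The only other possible candidate is an unsettled $w$. It is then not heavy, so it contributes at most $\Psi_w(x^0)\le P/h$. ∎

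**Proof of Theorem 3**: First, any output is correct. If a candidate of minimum level is exhausted, then that level is $S$, since levels are lower bounds on losses. A candidate that is not exhausted has loss strictly above its level. So the output is exactly the set of winners. This reasoning applies to every profile consistent with the answers, so the algorithm stops at a certificate.

Second, a run with $B\ge\mathrm{OPT}$ succeeds. The initial potential is $m\sum_TT\le m^5\delta$, and $3/h\le h^{-1/2}$. By Lemmas 3 and 4, after the phases we have
$$\sum_c(T^*-f_c(x))^+\le h^{2h}\,h^{-t/2}\,m^5\delta\le\delta.$$
Hence $\sum_c(S-f_c(x))^+\le(m+1)\delta\le2B/k$.

As long as the final stage continues, the minimum level is below $S$. Otherwise every winner would have level $S$, and would be an exhausted candidate of minimum level. A move of length $z$ made for $c$ raises $f_c$ by at least $z/(2k)$. All moves made for $c$ except its last one leave its level below $S$, and its last move has length at most $1/m$. So the total increase is at most $2k\cdot2B/k+1\le5B$.

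Finally, we count queries. Every run ends with $|x|\le2tB+5B+1$. Each phase has fewer than $h$ heavy candidates, so a run makes at most $t$ tests. By (1) and $B\ge n$, a run asks $O(\kappa tB)$ queries. Since $n\le2\,\mathrm{OPT}$, the last guess is at most $2\,\mathrm{OPT}$. Summing over the guesses gives $O(\kappa t\cdot\mathrm{OPT})$. ∎

Since Borda has $\kappa=1$, Theorems 2 and 3 give our main result.

**Theorem 4** *The best competitive ratio for Borda is $\Theta(\log m/\log\log m)$.*

For concave rules with $\gamma>0$, Theorem 3 gives ratio $O\big(\frac{1}{\gamma m}\cdot\frac{\log m}{\log\log m}\big)$. Since $\gamma\le1/(m-1)$, this improves the bound in Theorem 1 by a factor of at least $m^{2/3-o(1)}$.

## 6 Hardness of elicitation for other scoring rules

In this section we show that both parts of the stretch reflect real obstacles. When $\alpha$ is large, it is hard to find the votes that help the winner. When $\beta$ is large, it is hard to find the votes that hurt its rival.

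**Theorem 5** *For every scoring rule, every elicitor has competitive ratio at least $\mu\kappa/40$.*

**Proof**: We may assume $\kappa>40$, so that $k>40$. Let $y\le k$ be a positive integer with $p(y)=\sigma y$, and fix two candidates $a$ and $b$. Let $N$ be a large multiple of $k!$.

There will be $N$ *uncertain* voters. Each casts one of two votes, *ordinary* or *lucky*, which agree in their first $A$ positions. There will also be $M$ fixed votes. We choose these votes, and numbers $R\le N/2$ and $C\le4N(A+1)/\kappa$, so that:

- if no voter is lucky, then $L_b<L_a$;
- if $R$ voters are lucky, then $C$ queries give an upper bound on $L_a$ that is below the proven loss of $b$.

*The case $\kappa=\alpha$.* The uncertain voters rank $b$ first. The ordinary vote ranks $a$ last, and the lucky vote ranks it $k$th. Set $A=k-1$ and $R=N/k$. The fixed votes rank $a$ first and $b$ in position $y+1$. For large $N$ we can choose $M$ so that
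$$N-R(1-p(k-1))<Mp(y)<N.$$
The right inequality gives the first property. For the second, read the lucky votes to depth $k$ and the fixed votes to depth $y+1$. This takes at most $N+2My\le3N/\sigma$ queries, and we let $C=3N/\sigma$.

*The case $\kappa=\beta$.* Let $x$ attain the maximum in Definition 1, and set $A=\beta x-1$. Then $p(x)\le p(A)<\hat p(x)$. So $x$ lies strictly inside a linear piece $[x_1,x_2]$ of $\hat p$, whose endpoints are integers in $[0,k]$ at which $\hat p=p$. Moreover $x_2\ge\beta x$, since $p(x_2)\ge\hat p(x)$. Set
$$R=N\frac{x-x_1}{x_2-x_1}\le \frac{Nx}{x_2}\le\frac N2.$$
The uncertain voters rank $a$ first. The ordinary vote ranks $b$ in position $A+1$, and the lucky vote ranks it last. The fixed votes rank $b$ first and $a$ in position $y+1$. For large $N$ we can choose $M$ so that
$$Np(A)<Mp(y)<N\hat p(x).$$
The left inequality gives the first property. For the second, read the lucky votes to depth $x_2$, the ordinary votes to depth $x_1+1$, and the fixed votes to depth $y+1$. Then $L_a=Mp(y)$ is known, and the proven loss of $b$ is at least $Rp(x_2)+(N-R)p(x_1)=N\hat p(x)$. Since $\hat p(x)\le\sigma x$, we have $My<Nx$. So this takes at most $N(x+1)+2My\le4Nx$ queries, and we let $C=4Nx$.

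*The other candidates.* In both cases, the upper bound on $L_a$ is below $\sigma C$. We add votes that eliminate everyone except $a$ and $b$. A *block* consists of $2(m-2)$ votes. They rank $a$ and $b$ on top, in both orders, followed by each cyclic rotation of the other candidates.

Reading a block to depth $\max\{y,2\}$ takes at most $4(m-2)y$ queries. It shows that $a$ and $b$ each have loss exactly $(m-2)p(1)$ in the block. Every other candidate has proven loss at least
$$2\sum_{d=2}^{m-1}\min\{p(y),p(d)\}\ge\sum_{d=2}^{m-1}\big(p(1)+p(y)p(d)\big)\ge(m-2)\big(p(1)+\sigma y\mu\big).$$
We add $\lceil C/((m-2)y\mu)\rceil$ blocks, which gives a margin of at least $\sigma C$. If $R$ voters are lucky, then $a$ is now the unique winner and $\mathrm{OPT}\le5C/\mu+4m^2$. If no voter is lucky, then $a$ is still not a winner.

*The adversary.* The first $N-R$ uncertain voters to receive an $(A+1)$st query are ordinary, and the rest are lucky. Until $N-R$ uncertain voters have been queried this far, the answers are consistent both with no lucky voters and with $R$ lucky voters. So the elicitor cannot stop. It therefore asks at least $N(A+1)/2\ge\kappa C/8$ queries on a profile with $R$ lucky voters. Letting $N$ grow proves the theorem. ∎

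Theorems 3 and 5 determine the best ratio to within a factor $O(\log m/\log\log m)$ whenever $\mu$ is bounded below by a positive constant. For every convex rule, the ratio is $k\gamma$ up to this factor. For the harmonic rule it is $\Theta(m)$, since reading every vote has ratio at most $2m$. For the concave rule $p(d)=(d/(m-1))^r$ with fixed $r\ge1$, we have $\kappa=\Theta(m^{1-1/r})$ and $\mu=\Theta(1)$. So the ratio is $m^{1-1/r+o(1)}$, and every exponent between 0 and 1 occurs.

## 7 Conclusion and future research

We studied how closely an elicitor with next-best queries can approach the shortest certificate for a scoring rule. For Borda, the best competitive ratio is $\Theta(\log m/\log\log m)$. For every rule whose mean loss is bounded away from zero, the stretch of the score vector determines the ratio up to this same factor.

Future research includes randomized elicitors. The adversary of Theorem 2 adapts to the queries, so that lower bound does not apply to them. It would also be interesting to remove the remaining factor for general rules, and to find the right parameter for rules close to Veto, where $\mu$ is small and Theorem 5 is weak.

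## References

Conitzer, V., and Sandholm, T. 2002. Vote elicitation: Complexity and strategy-proofness. In *AAAI*.

Conitzer, V., and Sandholm, T. 2005. Communication complexity of common voting rules. In *ACM EC*.

Fagin, R.; Lotem, A.; and Naor, M. 2003. Optimal aggregation algorithms for middleware. *Journal of Computer and System Sciences* 66:614–656.

Hosseini, H.; Menon, V.; Shah, N.; and Sikdar, S. 2021. Necessarily optimal one-sided matchings. In *AAAI*.

Konczak, K., and Lang, J. 2005. Voting procedures with incomplete preferences. In *IJCAI Workshop on Advances in Preference Handling*.

Littlestone, N., and Warmuth, M. 1994. The weighted majority algorithm. *Information and Computation* 108:212–261.

Peters, J. 2022. Online elicitation of necessarily optimal matchings. In *AAAI*.

Rivest, R.; Meyer, A.; Kleitman, D.; Winklmann, K.; and Spencer, J. 1980. Coping with errors in binary search procedures. *Journal of Computer and System Sciences* 20:396–404.

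Shah, N., and Yu, Z. 2026. The art of calling the winner by asking just enough questions: Competitive preference elicitation with next-best queries. arXiv:2608.29087.

Wolsey, L. 1982. An analysis of the greedy algorithm for the submodular set covering problem. *Combinatorica* 2:385–393.
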